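\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{dsfont}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Ex}[2][]{\mbox{\rm\bf E}_{#1}\left[#2\right]}
\renewcommand{\Pr}[2][]{\mbox{\rm\bf Pr}_{#1}\left[#2\right]}

\title{Tight Prophet Inequalities for Combinatorial Auctions\\ with Correlated Subadditive Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prophet inequalities for subadditive combinatorial auctions in which the buyers are correlated through a Markov random field of maximum weighted degree $\Delta$. We prove a competitive ratio of $O(1+\Delta)$, which is optimal. Such a bound was known for XOS buyers, whereas the bounds for subadditive buyers were exponential in $\Delta$ or grew with the number of items.

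The algorithm needs to know only $\Delta$ and the marginal distributions. We obtain it from a linear program whose dual variables form a joint distribution of the buyers. For every such distribution, the optimal welfare splits into a part that a few online algorithms collect together and a part in which each item is requested too rarely for the correlation to matter.

The proof also determines the leading constant in a more general model. If conditioning on the other buyers raises the probability of a valuation by a factor of at most $\Gamma$, then the optimal ratio is $(1+o(1)) \ln \Gamma$. For XOS buyers it lies between $\ln \Gamma$ and $\ln \Gamma + 5$.
\end{abstract}

\section{Introduction}
\label{section:introduction}

A prophet inequality compares an online algorithm that knows the distribution of its input with the expected optimum in hindsight. For a single item and independent buyers, the best ratio is $2$ \citep{KS77}. \citet{FGL15} obtained the same ratio for combinatorial auctions with XOS buyers. Subadditive buyers turned out to be much harder. After the bound of $O(\log \log m)$ for $m$ items by \citet{DKL20}, a constant ratio was shown by \citet{CC23}, made efficient by \citet{MNP26} and recently improved to $4$ by \citet{KMRS26}.

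All of these results assume independent buyers. Some assumption is necessary, as arbitrary correlation forces a ratio linear in the number of buyers even for one item \citep{HK92}. A standard intermediate model is a Markov random field (MRF), in which the maximum weighted degree $\Delta$ measures the strength of the dependence. For a single item, \citet{CO21} proved a ratio of $e^{O(\Delta)}$, and \citet{LPS24} showed that the right answer is $\Theta(1+\Delta)$. \citet{GGPS25} asked which combinatorial problems admit this linear dependence. They established it for XOS combinatorial auctions by extending the technique of balanced prices.

Balanced prices lose a logarithmic factor for subadditive buyers. To our knowledge, the best bounds for this class were therefore $O((1+\Delta)\log m)$, by approximating the valuations with XOS functions \citep{BR11}, and $e^{O(\Delta)}$, by thinning the buyers until they are independent. The argument of \citet{CC23} does not carry over directly. It exchanges the real buyers with an independent sample, and the two are no longer exchangeable once the valuation of the current buyer carries information about the real ones. This leaves the following question:

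\begin{center}
\emph{Does correlation cost more for subadditive buyers than it does for a single item?}
\end{center}

We show that asymptotically it does not. We work with $\Gamma$-bounded distributions, in which conditioning on all other buyers raises the probability of any valuation by a factor of at most $\Gamma$. Every MRF is of this kind with $\Gamma = e^{4\Delta}$.

\begin{theorem}\label{theorem:main}
Let $\Gamma \geq 1$ and let $\D_1, \dots, \D_n$ be finitely supported distributions over valuations. There is a randomized online algorithm, depending only on $\Gamma$ and $\D_1, \dots, \D_n$, which is $\alpha$-competitive for every $\Gamma$-bounded distribution with these marginals and every arrival order, where
\[
\alpha = \begin{cases}
\ln \Gamma + 5 & \text{for XOS valuations,}\\
\ln \Gamma + 4 (\ln \Gamma + 4)^{2/3} + 19 & \text{for subadditive valuations.}
\end{cases}
\]
No ratio below $\ln \Gamma$ can be guaranteed, even for a single item, a known joint distribution and a known order.
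\end{theorem}

For MRFs and subadditive buyers, this is a ratio of $4\Delta + O(1+\Delta^{2/3})$. It matches the $\Omega(\Delta)$ lower bound of \citet{LPS24} up to a constant factor.

To make the algorithm depend only on $\Gamma$ and the marginals, we use LP duality as \citet{BK23} did for independent XOS and MPH-$k$ buyers, following a related use of duality by \citet{DKL20}. They express the existence of good prices by a linear program, read its dual variables as probabilities, and use the dual constraints to bound how likely an item is to be absent. We write such a program for online algorithms that have to cope with all admissible correlations at once (Section~\ref{subsection:lp}). A dual solution is then a single joint distribution, against which we may tailor our algorithms. Under this distribution, an item is exponentially unlikely to remain in demand for long (Section~\ref{subsection:dual}). Early demand is served directly. Late demand is so rare that the dual constraints keep the items available despite the correlation (Section~\ref{section:ratios}).

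Several ingredients have earlier sources. Conditional probabilities of the offline optimum are a common guide in online stochastic matching, see e.g.\ \citet{TWW22}. Lemma~\ref{lemma:decay} is a form of the classical exponential bound for increasing processes with bounded potential \citep{Gar73}. Splitting overlapping bundles by rank goes back to \citet{DNS10}. For the rare requests, we adapt the score-and-threshold rule of \citet{CC23} with recursively generated scores as in \citet{MNP26}. To make this rule withstand correlation, we hide the real buyers among $\Theta(\Gamma)$ sampled profiles instead of exchanging them with one.

Theorem~\ref{theorem:main} is an existence result. We do not claim that the algorithm is efficient or truthful, and for $\Gamma = 1$ our constants are worse than the known ones.

\section{Notation and Preliminaries}
\label{section:preliminaries}

There are $n$ buyers and a set $M$ of $m$ items. Buyer $i$ has a monotone valuation $v_i \colon 2^M \to \mathbb{R}_{\geq 0}$ with $v_i(\emptyset) = 0$. Its marginal distribution $\D_i$ has finite support $V_i$. For every profile $\bv \in V_1 \times \dots \times V_n$, we fix a welfare-maximizing allocation of disjoint bundles $(\OPT_i(\bv))_{i \in [n]}$ and write $\OPT(\bv) = \sum_i v_i(\OPT_i(\bv))$.

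An \emph{input} $\sigma = (\pi, \bv)$ consists of a profile $\bv$ and an order $\pi = (i_1, \dots, i_n)$ of the buyers. At time $t$, an online algorithm knows the \emph{history} $H_t = (i_1, v_{i_1}, \dots, i_t, v_{i_t})$ and irrevocably gives buyer $i_t$ a set of unallocated items. There are finitely many deterministic online algorithms $A$, and $A(\sigma)$ denotes the welfare of $A$ on input $\sigma$. A randomized algorithm is a distribution over deterministic ones. It is \emph{$\alpha$-competitive} for a distribution $\mu$ over inputs if its expected welfare is at least $\frac{1}{\alpha} \Ex[\mu]{\OPT(\bv)}$.

\paragraph{Valuation Functions.} A valuation $v$ is \emph{subadditive} if $v(S \cup T) \leq v(S) + v(T)$ for all $S, T \subseteq M$. It is \emph{XOS} if it is a pointwise maximum of non-negative additive functions. Every XOS valuation is subadditive. If $v$ is XOS and a random set $R$ contains each item of a fixed set $S$ with probability at least $q$, then
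\begin{equation}\label{equation:xos}
\Ex{v(R)} \geq q \cdot v(S) \enspace.
\end{equation}
Indeed, $v$ is bounded from below by the additive function that attains the maximum at $S$.

\paragraph{Correlation.} For a distribution $\mu$ over inputs, let $\mu(\bv)$ be the probability of the profile $\bv$. Let $\mu(\bv_{-i})$ be the probability that the buyers other than $i$ have the valuations $\bv_{-i}$.

\begin{definition}\label{definition:bounded}
A distribution $\mu$ over inputs with marginals $\D_1, \dots, \D_n$ is \emph{$\Gamma$-bounded} if
\[
\mu(\bv) \leq \Gamma \cdot \D_i(v_i) \cdot \mu(\bv_{-i}) \qquad \text{for all $i$ and $\bv$.}
\]
\end{definition}

The definition does not restrict the order. It may thus be chosen by an adversary who sees all valuations, but not the coins of the algorithm. We note three examples.

First, an MRF has the form $\mu(\bv) \propto \exp\left(\sum_i \psi_i(v_i) + \sum_{e} \psi_e(\bv_e)\right)$, where $e$ ranges over the edges of a hypergraph on the buyers. Its \emph{maximum weighted degree} is $\Delta = \max_{i, \bv} \left| \sum_{e \ni i} \psi_e(\bv_e) \right|$. For every $\bv_{-i}$, the conditional probability of $v_i$ is within a factor $e^{2\Delta}$ of $e^{\psi_i(v_i)} / \sum_{a \in V_i} e^{\psi_i(a)}$. By averaging, so is $\D_i(v_i)$. Hence the MRF is $e^{4\Delta}$-bounded.

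Second, a uniform mixture of $\Gamma$ product distributions is $\Gamma$-bounded, because in each component the probability of $v_i$ is at most $\Gamma \cdot \D_i(v_i)$. Third, if $\D_i(a) \geq 1/\Gamma$ for all $i$ and $a \in V_i$, then \emph{every} distribution with these marginals is $\Gamma$-bounded.

\section{General Framework}
\label{section:framework}

Fix the marginals, the bound $\Gamma$ and a target ratio $\alpha$. The conditions in Definition~\ref{definition:bounded} are linear in $\mu$. We can therefore replace the quantifier over all distributions by one constraint per input, with multipliers for these conditions.

\subsection{A Linear Program and its Dual}
\label{subsection:lp}

The variable $y_A$ is the probability of running the deterministic algorithm $A$. The variable $p_i(\bv)$ can be thought of as a bet on the valuation of buyer $i$: it pays $p_i(\bv)$, and its price is $\Gamma$ times its expected payout under $\D_i$. The free variables $\ell_{i,a}$ record the slack.
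\begin{align*}
\text{max}\quad & \sum_{i=1}^n \sum_{a \in V_i} \D_i(a) \, \ell_{i,a}\\
\text{s.t.}\quad & \sum_A y_A A(\sigma) + \sum_{i=1}^n \Big( p_i(\bv) - \Gamma \sum_{a \in V_i} \D_i(a) \, p_i(a, \bv_{-i}) \Big)\\
& \hspace*{60pt} \geq \frac{1}{\alpha} \OPT(\bv) + \sum_{i=1}^n \ell_{i,v_i} && \text{for all $\sigma = (\pi, \bv)$}\\
& \sum_A y_A = 1\\
& y_A \geq 0, \quad p_i(\bv) \geq 0 && \text{for all $A$, $i$, $\bv$.}
\end{align*}
The dual has a variable $\mu_\sigma$ for each input and a free variable $z$. With the abbreviations $\mu(\bv) = \sum_\pi \mu_{(\pi, \bv)}$ and $\mu(\bv_{-i}) = \sum_{a \in V_i} \mu(a, \bv_{-i})$, it reads
\begin{align*}
\text{min}\quad & z - \frac{1}{\alpha} \sum_{\bv} \mu(\bv) \, \OPT(\bv)\\
\text{s.t.}\quad & z \geq \sum_\sigma \mu_\sigma A(\sigma) && \text{for all $A$}\\
& \sum_{\bv \colon v_i = a} \mu(\bv) = \D_i(a) && \text{for all $i$ and $a \in V_i$}\\
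& \mu(\bv) \leq \Gamma \cdot \D_i(v_i) \cdot \mu(\bv_{-i}) && \text{for all $i$ and $\bv$}\\
& \mu_\sigma \geq 0 && \text{for all $\sigma$.}
\end{align*}

\begin{lemma}\label{lemma:duality}
If no feasible dual solution has a negative objective value, then a single randomized online algorithm is $\alpha$-competitive for all $\Gamma$-bounded distributions with marginals $\D_1, \dots, \D_n$.
\end{lemma}

\begin{proof}
The dual is feasible: take the product distribution, any order and a large $z$. By assumption its optimum is non-negative. Strong duality yields a primal solution $(y, p, \ell)$ with non-negative objective value.

Let $\mu$ be $\Gamma$-bounded with the given marginals, and take the expectation of the primal constraint over $\sigma \sim \mu$. The bet on buyer $i$ contributes
\[
\sum_{\bv} p_i(\bv) \big( \mu(\bv) - \Gamma \cdot \D_i(v_i) \cdot \mu(\bv_{-i}) \big) \leq 0 \enspace.
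\]
The expectation of $\sum_i \ell_{i,v_i}$ is the primal objective value. Hence $\sum_A y_A \Ex[\mu]{A(\sigma)} \geq \frac{1}{\alpha} \Ex[\mu]{\OPT(\bv)}$.
\end{proof}

\subsection{Interpreting the Dual Program}
\label{subsection:dual}

From now on, fix a feasible dual solution $(\mu, z)$.

\paragraph{Dual Constraints.} The numbers $\mu_\sigma$ form a $\Gamma$-bounded probability distribution, and we let $\sigma \sim \mu$. Dividing the third constraint by $\D_i(v_i)$ gives our \emph{first key property}:
\begin{equation}\label{equation:key}
\mu(\bv_{-i} \mid v_i) \leq \Gamma \cdot \mu(\bv_{-i}) \enspace.
\end{equation}
Suppose that some event, such as the absence of an item, is determined by the other buyers' valuations and independent coins. Then it becomes at most $\Gamma$ times more likely when we condition on $v_i$.

\paragraph{Dual Objective.} Let $\ON = \max_A \Ex{A(\sigma)}$. Every randomized online algorithm, including one that knows $\mu$, has expected welfare at most $\ON$. As $z \geq \ON$, the upper bounds of Theorem~\ref{theorem:main} follow from Lemma~\ref{lemma:duality} and the next claim.

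\begin{claim}\label{claim:objective}
For the respective choice of $\alpha$, every feasible dual solution satisfies
\begin{equation}\label{equation:objective}
\Ex{\OPT(\bv)} \leq \alpha \cdot \ON \enspace.
\end{equation}
\end{claim}

To prove the claim, we break the optimum into pieces. A \emph{request sequence} is a sequence $X = (X_1, \dots, X_n)$ of random subsets of $M$, jointly distributed with $\sigma$. We think of $X_t$ as the bundle that buyer $i_t$ asks for; the bundles may overlap. Define
\[
\val(X) = \sum_{t=1}^n \Ex{v_{i_t}(X_t)} \qquad \text{and} \qquad \load(X) = \max_{j \in M} \sum_{t=1}^n \Pr{j \in X_t} \enspace.
\]

Let $O_t = \OPT_{i_t}(\bv)$. An online algorithm does not know $O_t$. However, it can use fresh coins at time $t$ to draw a set $S_t$ from the conditional distribution of $O_t$ given $H_t$. Since $H_t$ determines $v_{i_t}$, we have $\val(S) = \Ex{\OPT(\bv)}$. Conditional on $\sigma$, the sets $S_1, \dots, S_n$ are independent, and $S_t$ contains item $j$ with probability
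\[
\lambda_{t,j} \coloneqq \Pr{j \in O_t \mid H_t} \enspace.
\]
Put $\Lambda_{t,j} = \sum_{s \leq t} \lambda_{s,j}$ and $\Lambda_{0,j} = 0$. For a parameter $x \geq 0$, split $S_t$ into its \emph{fresh} and its \emph{late} part,
\[
F_t = \{ j \in S_t : \Lambda_{t-1,j} < x \} \qquad \text{and} \qquad L_t = S_t \setminus F_t \enspace.
\]
Subadditivity gives
\begin{equation}\label{equation:split}
\Ex{\OPT(\bv)} \leq \val(F) + \val(L) \enspace.
\end{equation}
Our \emph{second key property} is that the fresh demand is bounded on every input, while the late demand is exponentially small on average.

\begin{lemma}\label{lemma:decay}
We have $\sum_t \Pr{j \in F_t \mid \sigma} \leq x+1$ for every item $j$ and every input $\sigma$ in the support of $\mu$. Moreover, $\load(L) \leq e^{-x}$.
\end{lemma}

\begin{proof}
Fix $j$ and drop it from the notation. The first sum equals $\sum_t \lambda_t \mathds{1}_{\Lambda_{t-1} < x}$, which is at most $x+1$ as $\lambda_t \leq 1$.

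For the second statement, let $g(y) = \Ex{(\Lambda_n - y)^+}$ for $y \geq 0$. We have $(\Lambda_n - y)^+ \leq \sum_t \lambda_t \mathds{1}_{\Lambda_t > y}$, and $\Lambda_t$ is determined by $H_t$. Therefore
\[
g(y) \leq \sum_t \Ex{\lambda_t \mathds{1}_{\Lambda_t > y}} = \sum_t \Pr{j \in O_t \text{ and } \Lambda_t > y} \leq \Pr{\Lambda_n > y} \enspace.
\]
The last step uses $\Lambda_t \leq \Lambda_n$ and the fact that the optimum allocates $j$ at most once. The function $g$ is continuous and piecewise linear with right derivative $-\Pr{\Lambda_n > y} \leq -g(y)$. Thus $e^y g(y)$ is non-increasing, and $g(0) \leq 1$ implies $g(x) \leq e^{-x}$. Finally,
\[
\sum_t \Pr{j \in L_t} = \Ex{\sum_t \lambda_t \mathds{1}_{\Lambda_{t-1} \geq x}} \leq g(x) \enspace. \qedhere
\]
\end{proof}

\paragraph{Forgetting the History.} The set $L_t$ depends on the whole history, so Inequality~\eqref{equation:key} does not apply to it directly. We repair this by resampling. Given any request sequence $X$, let $t(i)$ be the arrival time of buyer $i$. When she arrives, use fresh coins to draw a set $Q_i$ from the conditional distribution of $X_{t(i)}$ given $v_i$ alone. We call $Q_1, \dots, Q_n$ the \emph{private requests} of $X$. The pairs $(v_i, Q_i)$ and $(v_i, X_{t(i)})$ have the same distribution, so
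\begin{equation}\label{equation:private}
\sum_i \Ex{v_i(Q_i)} = \val(X) \qquad \text{and} \qquad \sum_i \Pr{j \in Q_i} \leq \load(X) \quad \text{for all $j \in M$.}
\end{equation}
Given $v_i$, the set $Q_i$ is independent of the other buyers' valuations and requests. Hence Inequality~\eqref{equation:key} remains true when we condition on both $v_i$ and $Q_i$.

\section{Deriving the Competitive Ratios}
\label{section:ratios}

We first collect the three statements that make up Theorem~\ref{theorem:main} and then prove them in turn.

\begin{lemma}\label{lemma:single}
For every $\Gamma \geq 1$, there is a $\Gamma$-bounded distribution with a single item and a fixed order for which $\Ex{\OPT(\bv)} > \ln \Gamma \cdot \ON$.
\end{lemma}

\begin{lemma}\label{lemma:xos}
If all valuations are XOS, then Claim~\ref{claim:objective} is true with $\alpha = \ln \Gamma + 5$.
\end{lemma}

\begin{lemma}\label{lemma:subadditive}
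If all valuations are subadditive, then Claim~\ref{claim:objective} is true with $\alpha = \ln \Gamma + 4 (\ln \Gamma + 4)^{2/3} + 19$.
\end{lemma}

\subsection{Warm-Up: The Lower Bound for One Item}

The example is of a familiar kind: the values rise until they drop to zero at a random time.

\begin{proof}[Proof of Lemma~\ref{lemma:single}]
Let $n = \lfloor \Gamma \rfloor$ and draw $\tau$ uniformly from $[n]$. The buyers arrive in the order $1, \dots, n$. Buyer $i$ has value $1/(n-i+1)$ if $i \leq \tau$ and value $0$ otherwise. Each value in the support of a marginal has probability at least $1/n \geq 1/\Gamma$, so the distribution is $\Gamma$-bounded.

Once a zero has appeared, nothing can be gained. A deterministic algorithm is thus described by the first buyer $i$ that it accepts if all values so far are positive. It obtains $\frac{n-i+1}{n} \cdot \frac{1}{n-i+1}$, so $\ON = \frac{1}{n}$. The expected optimum is $\frac{1}{n} \sum_{k=1}^n \frac{1}{k} \geq \frac{1}{n} \ln(n+1) > \frac{1}{n} \ln \Gamma$.
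\end{proof}

\subsection{XOS valuation functions}

By Inequality~\eqref{equation:xos}, it is enough to look at one item at a time. We design one online algorithm for each term in Inequality~\eqref{equation:split}.

\begin{proof}[Proof of Lemma~\ref{lemma:xos}]
Set $x = \ln \Gamma$. The first algorithm draws $F_t$ at time $t$. It gives each unallocated item $j \in F_t$ to buyer $i_t$ with probability $1/(x+1-\Lambda_{t-1,j})$, which is at most $1$ by the definition of $F_t$.

Condition on $\sigma$. We show by induction that, as long as $\Lambda_{t-1,j} < x$, item $j$ has been allocated before time $t$ with probability $\Lambda_{t-1,j}/(x+1)$. This is clear for $t = 1$. If it holds at time $t$, then, as $F_t$ is independent of the earlier coins, each item $j \in F_t$ goes to buyer $i_t$ with conditional probability
\[
\left( 1 - \frac{\Lambda_{t-1,j}}{x+1} \right) \cdot \frac{1}{x+1-\Lambda_{t-1,j}} = \frac{1}{x+1}
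\]
given $F_t$. So $j$ is allocated at time $t$ with probability $\lambda_{t,j}/(x+1)$, which completes the induction. By the displayed equation and Inequality~\eqref{equation:xos}, we get $\val(F) \leq (x+1) \cdot \ON$.

The second algorithm draws the private requests $Q_i$ of $L$. Each buyer is \emph{active} independently with probability $\frac{1}{2}$, and an active buyer $i$ receives all unallocated items of $Q_i$. Fix $i$ and let $T$ be the union of the requests of the other active buyers. Inequalities~\eqref{equation:key} and~\eqref{equation:private} together with Lemma~\ref{lemma:decay} give
\[
\Pr{j \in T \mid v_i, Q_i} \leq \Gamma \cdot \Pr{j \in T} \leq \frac{\Gamma}{2} \cdot \load(L) \leq \frac{1}{2} \enspace.
\]
If buyer $i$ is active, she receives at least $Q_i \setminus T$, whatever the order is. By Inequality~\eqref{equation:xos}, her expected value is at least $\frac{1}{4} \Ex{v_i(Q_i)}$. Hence $\val(L) \leq 4 \cdot \ON$, and Inequality~\eqref{equation:split} concludes the proof.
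\end{proof}

\subsection{Subadditive valuation functions}

Inequality~\eqref{equation:xos} fails for subadditive valuations. Instead, we cover each request completely by sets that online algorithms can allocate. We begin with rare requests.

\begin{lemma}\label{lemma:rare}
If all valuations are subadditive and $\load(X) \leq \frac{1}{20 \Gamma}$, then $\val(X) \leq 7 \cdot \ON$.
\end{lemma}

\begin{proof}
Let $Q_1, \dots, Q_n$ be the private requests of $X$ and let $N = \lceil 16 \Gamma \rceil \leq 17 \Gamma$. Maxima and comparisons of vectors are taken coordinatewise.

\emph{Scores.} Consider an infinite rooted tree in which every node has children indexed by $(i,r) \in [n] \times [N]$. Each node carries an independent copy of the whole tuple $(Q_1, \dots, Q_n)$, generated from its own sample of $\mu$. The edge from a node to its child $(i,r)$ is \emph{open for item $j$} if $j$ lies in that node's copy of $Q_i$. Let $Z_j$ be the length of a longest path from the root that is open for $j$. By Inequality~\eqref{equation:private}, the expected number of such paths of length $h$ is at most $(N \cdot \load(X))^h \leq (17/20)^h$. So the vector $Z = (Z_j)_{j \in M}$ is almost surely finite. Denote its distribution by $\nu$.

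A \emph{score vector} is a vector $\mathbf{1} + W$, where $W$ is the maximum of $N$ independent samples from $\nu$. Let $b_1, \dots, b_n$ be independent score vectors that are also independent of the input and the requests. Decomposing the tree at its root shows that the vector $Z^\ast$ given by
\begin{equation}\label{equation:fixed_point}
Z^\ast_j = \max \{ b_{i,j} : i \in [n], \ j \in Q_i \}
\end{equation}
has distribution $\nu$, where $\max \emptyset = 0$.

\emph{Algorithm.} In advance, draw independent samples $Z^2, \dots, Z^N$ from $\nu$ and set the thresholds $\theta = \max \{Z^2, \dots, Z^N\}$. When buyer $i$ arrives, draw $Q_i$ and a score vector $b_i$. Give her all unallocated items $j \in Q_i$ with $b_{i,j} > \theta_j$.

\emph{The other buyers.} Fix a buyer $i$. Define $Y$ as in Equation~\eqref{equation:fixed_point}, but with buyer $i$ left out, so that $Y \leq Z^\ast$. No other buyer can receive an item $j$ with $Y_j \leq \theta_j$. For the analysis, use fresh coins to draw a vector $Z^1$ from the conditional distribution of $Z^\ast$ given $Y$. Then $Z^1 \geq Y$, and $Z^1$ has distribution $\nu$. Whatever the order is, buyer $i$ receives every item $j \in Q_i$ with $Z^1_j \leq \theta_j < b_{i,j}$.

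Now condition on $v_i = v$ and $Q_i = Q$. The vector $Z^1$ is generated from $\bv_{-i}$ and independent coins. By Inequality~\eqref{equation:key}, its conditional distribution has a density $\rho$ with respect to $\nu$ such that $0 \leq \rho \leq \Gamma$. The vectors $Z^2, \dots, Z^N$ and $b_i = \mathbf{1} + W$ keep their distributions and remain independent of each other and of $Z^1$. Put $U = \max \{Z^1, \dots, Z^N\}$ and
\[
C = \{ j \in Q : U_j \leq W_j \} \enspace, \qquad R_r = \Big\{ j \in M : Z^r_j \leq \max_{r' \neq r} Z^{r'}_j \Big\} \quad \text{for $r \in [N]$.}
\]
Every $j \in C \cap R_1$ satisfies $Z^1_j \leq \theta_j \leq W_j < b_{i,j}$, so buyer $i$ receives at least $C \cap R_1$.

\emph{Symmetry.} Write $\mathbf{E}_\nu$ for the expectation under which $Z^1$, too, is an independent sample from $\nu$. The set $C$ does not change if $Z^1, \dots, Z^N$ are permuted. The conditional expected value of buyer $i$ is therefore at least
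\begin{equation}\label{equation:symmetry}
\Ex[\nu]{\rho(Z^1) \, v(C \cap R_1)} = \Ex[\nu]{\frac{1}{N} \sum_{r=1}^N \rho(Z^r) \, v(C \cap R_r)} \enspace.
\end{equation}
In each coordinate, at most one of the $N$ vectors is the strict maximum. Hence $R_r \cup R_{r'} = M$ whenever $r \neq r'$. By subadditivity, $v(C \cap R_r) \geq v(C)/2$ for all but at most one index $r$. With $\bar{\rho} = \frac{1}{N} \sum_r \rho(Z^r)$ and $v(C) \leq v(Q)$, this gives
\[
\frac{1}{N} \sum_{r=1}^N \rho(Z^r) \, v(C \cap R_r) \geq \frac{v(C)}{2} \left( \bar{\rho} - \frac{\Gamma}{N} \right) \geq \frac{v(C)}{2} - \frac{v(Q)}{2} \left( (1 - \bar{\rho})^+ + \frac{1}{16} \right) \enspace.
\]

Under $\mathbf{E}_\nu$, the vectors $U$ and $W$ are independent and identically distributed. So $C$ has the same distribution as $\{ j \in Q : W_j \leq U_j \}$. These two sets cover $Q$, which implies $\Ex[\nu]{v(C)} \geq v(Q)/2$. Furthermore, the variables $\rho(Z^r)$ are independent with mean $1$ and second moment at most $\Gamma$. Thus
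\[
\Ex[\nu]{(1 - \bar{\rho})^+} = \frac{1}{2} \Ex[\nu]{|1 - \bar{\rho}|} \leq \frac{1}{2} \sqrt{\frac{\Gamma}{N}} \leq \frac{1}{8} \enspace.
\]
It follows that the quantity in Equation~\eqref{equation:symmetry} is at least $\left( \frac{1}{4} - \frac{3}{32} \right) v(Q) \geq \frac{1}{7} v(Q)$. Taking the expectation over $(v_i, Q_i)$ and summing over $i$, the welfare of the algorithm is at least $\frac{1}{7} \val(X)$ by~\eqref{equation:private}.
\end{proof}

We turn to the fresh requests. In a request sequence $X$, the \emph{rank} of item $j$ at time $t$ is the number of times $s < t$ with $j \in X_s$. For an integer $d \geq 0$, the \emph{overflow} $X^{\geq d}_t$ consists of the items of $X_t$ that have rank at least $d$. If item $j$ occurs in $K$ of the sets $X_t$, then it occurs in exactly $(K-d)^+$ of the sets $X_t^{\geq d}$.

\begin{lemma}\label{lemma:rank}
If all valuations are subadditive and $X$ can be generated online, then
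\[
\val(X) \leq d \cdot \ON + \val(X^{\geq d}) \enspace.
\]
\end{lemma}

\begin{proof}
For $r = 0, \dots, d-1$, consider the online algorithm that gives buyer $i_t$ the items of $X_t$ with rank exactly $r$. It allocates no item twice, so its expected welfare is at most $\ON$. These $d$ bundles together with $X_t^{\geq d}$ cover $X_t$, and the lemma follows by subadditivity.
\end{proof}

A single application of Lemma~\ref{lemma:rank} would lose a constant factor in the leading term, because an item that has overflowed once overflows at every later request. We avoid this by resampling the overflow independently and applying the lemma again. The estimates that we need are routine and are proved in Appendix~\ref{section:appendix}.

\begin{lemma}\label{lemma:bernoulli}
Let $w \geq 1$ and let $K$ be a sum of independent Bernoulli variables.
\begin{enumerate}
\item[(a)] If $\Ex{K} \leq w^3$ and $d = \lceil w^3 + 2w^2 \rceil$, then $\Ex{(K-d)^+} \leq e^{-w/2}$.
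\item[(b)] If $\Ex{K} \leq e^{-w/2}$ and $c = \lfloor 2w^2 \rfloor$, then $\Ex{(K-c)^+} \leq e^{-w^3}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:subadditive}]
Set $x = \ln \Gamma + 3$ and $w = (x+1)^{1/3}$, and take $d$ and $c$ from Lemma~\ref{lemma:bernoulli}. Since $e^{-x} \leq \frac{1}{20\Gamma}$, Lemmas~\ref{lemma:decay} and~\ref{lemma:rare} give $\val(L) \leq 7 \cdot \ON$.

Conditional on $\sigma$, the number of sets $F_t$ that contain item $j$ is a sum of independent Bernoulli variables. Its mean is at most $w^3$ by Lemma~\ref{lemma:decay}. Lemma~\ref{lemma:bernoulli}(a) yields
\begin{equation}\label{equation:overflow}
\sum_t \Pr{j \in F_t^{\geq d} \,\middle|\, \sigma} \leq e^{-w/2} \enspace.
\end{equation}

Define a request sequence $B$ as follows. At time $t$, draw new copies of all of $F_1, \dots, F_t$ with fresh coins, and let $B_t$ be the resulting copy of $F_t^{\geq d}$. This only requires knowledge of $H_t$, so $B$ can be generated online. Conditional on $\sigma$, the set $B_t$ has the same distribution as $F_t^{\geq d}$. In particular, $\val(B) = \val(F^{\geq d})$.

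In contrast to the original overflow, the sets $B_1, \dots, B_n$ are independent given $\sigma$. So we can apply Lemma~\ref{lemma:bernoulli}(b) with Inequality~\eqref{equation:overflow} and then average over $\sigma$. This gives $\load(B^{\geq c}) \leq e^{-w^3} \leq \frac{1}{20\Gamma}$. Two applications of Lemma~\ref{lemma:rank} and one of Lemma~\ref{lemma:rare} now show that
\[
\val(F) \leq d \cdot \ON + \val(B) \leq (d+c) \cdot \ON + \val(B^{\geq c}) \leq (d+c+7) \cdot \ON \enspace.
\]
By Inequality~\eqref{equation:split}, Inequality~\eqref{equation:objective} holds with the factor
\[
d + c + 14 \leq w^3 + 4w^2 + 15 = \ln \Gamma + 4 (\ln \Gamma + 4)^{2/3} + 19 \enspace. \qedhere
\]
\end{proof}

The bound on the correlation entered only in the treatment of rare requests. Lemma~\ref{lemma:decay} holds for every distribution, and it lets us reduce the load by a factor $e$ for roughly one additional unit in the competitive ratio. Correlation becomes harmless once the load is of order $1/\Gamma$, which explains the leading term $\ln \Gamma$.

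\section{Future Research}
\label{section:conclusion}

For XOS buyers, the optimal ratio is determined up to an additive constant. For subadditive buyers, a gap of order $(\ln \Gamma)^{2/3}$ remains. Is the ratio $\ln \Gamma + O(1)$ here as well? For MRFs, the optimal constant in front of $\Delta$ is also open. Another direction is to allow complements, where Inequality~\eqref{equation:split} fails because the value of a bundle may rely on fresh and late items together.

Our linear program is far too large to be solved directly, and the resulting algorithm does not post prices. We leave open whether a ratio of $O(1+\Delta)$ for subadditive buyers can be achieved in polynomial time with demand queries, or by a truthful mechanism.

\appendix
\section{Proof of Lemma~\ref{lemma:bernoulli}}
\label{section:appendix}

\begin{proof}[Proof of Lemma~\ref{lemma:bernoulli}]
\emph{Part (a).} For every real $y$, we have $y^+ \leq w \, e^{y/w - 1}$. Independence and the inequality $e^s - 1 \leq s + s^2$ for $0 \leq s \leq 1$ give
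\[
\Ex{e^{K/w}} \leq \exp\left( \Ex{K} \, (e^{1/w} - 1) \right) \leq e^{w^2 + w} \enspace.
\]
As $d/w \geq w^2 + 2w$, we obtain
\[
\Ex{(K-d)^+} \leq w \, e^{w^2 + w - d/w - 1} \leq w \, e^{-w-1} \leq e^{-w/2} \enspace.
\]

\emph{Part (b).} For every integer $k \geq 0$, we have $(k-c)^+ \leq \binom{k}{c+1}$. Let $q_1, q_2, \dots$ be the means of the Bernoulli variables. By independence,
\[
\Ex{(K-c)^+} \leq \Ex{\binom{K}{c+1}} = \sum_{I \colon |I| = c+1} \ \prod_{t \in I} q_t \leq \left( \Ex{K} \right)^{c+1} \leq e^{-(c+1) w/2} \leq e^{-w^3} \enspace,
\]
where the last step uses $c+1 \geq 2w^2$.
\end{proof}

\end{document}
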